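\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.12in]{geometry}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sph}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
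\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Gprod}{G_{\mathrm{prod}}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}

\title[Prescribed singular sets via barriers]{A barrier construction of stationary harmonic maps with prescribed singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singular set of a stationary harmonic map was long expected to have codimension at least three. Jiang, Li and Yu disproved this by realizing every compact null subset of an axis of $\T^3$ as the singular set of a stationary harmonic map into $\sph\times\T^3$, for a smooth target metric arbitrarily close to the product metric. We give a short proof of their theorem. An explicit pair of barriers produces smooth harmonic maps, and the singular example is a strong $W^{1,2}$ limit of these. Only the maximum principle and standard estimates for the Laplacian are used.
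\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a $W^{1,2}$ map from an $n$-dimensional domain into a compact Riemannian manifold $(N,G)$, with energy
\[
\mathcal E_G(u)=\frac12\int|Du|_G^2\dd x .
\]
One calls $u$ \emph{weakly harmonic} if the energy is critical for variations in the target, and \emph{stationary} if it is critical for variations in the domain as well.

The known bounds for the singular set separate stationary maps from minimizers. Minimizers satisfy
\begin{equation}\label{eq:codim3}
\dim_H\sing u\le n-3
\end{equation}
by the theorem of Schoen and Uhlenbeck~\cite{SU}. For stationary maps, the work of Evans~\cite{Evans} and Bethuel~\cite{Bethuel} gives
\begin{equation}\label{eq:bethuel}
\cH^{n-2}(\sing u)=0 ,
\end{equation}
and Lin~\cite{Lin} showed that their failure of compactness comes from harmonic two-spheres concentrating along sets of codimension two.

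It was conjectured that \eqref{eq:codim3} holds for all stationary maps. Jiang, Li and Yu~\cite{JLY} recently found counterexamples, in which a two-sphere concentrates along an axis at a scale that vanishes on a prescribed set. Their proof solves a singular Cauchy problem by a convergent series in a complex domain, and then checks stationarity by computing the flux of the stress tensor at the singular set. The purpose of this paper is to prove the same theorem without either step.

\subsection{Main results}

Let $\T=\R/10\mathbb Z$, and let $X=\T^3$ be the flat torus with points $x=(x',z)\in\T^2\times\T$. For $E\subset\T$ write $S_E=\{0\}\times E\subset X$. Denote by $\Gprod$ the product of the unit round metric and the flat metric on $\sph\times X$.

\begin{theorem}[{Jiang--Li--Yu~\cite[Theorem~1.1]{JLY}}]\label{thm:main}
Let $E\subset\T$ be nonempty, compact and of Lebesgue measure zero. There is $\delta_0>0$ such that for each $\delta\in(0,\delta_0)$ one can find a smooth Riemannian metric $G_\delta$ on $\sph\times X$ and a map $U_\delta\in W^{1,2}(X,(\sph\times X,G_\delta))$ with these properties:
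\begin{enumerate}
\item $U_\delta$ is a stationary weakly harmonic map for $G_\delta$, smooth outside $S_E$;
\item no representative of $U_\delta$ is continuous at any point of $S_E$, and hence $\sing U_\delta=S_E$;
\item $\norm{G_\delta-\Gprod}_{C^m}\le C_m\delta$ for all $m\ge0$, and hence $G_\delta\to\Gprod$ in $C^\infty$;
\item $\mathcal E_{G_\delta}(U_\delta)\le C$.
\end{enumerate}
The constants $C$ and $C_m$ do not depend on $\delta$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.2]{JLY}}]\label{cor:sharp}
Given $n\ge3$ and $R>0$, every $C^\infty$ neighborhood of $\Gprod$ contains a metric $G$ that admits a stationary weakly harmonic map $u\in W^{1,2}(B_R^n,(\sph\times X,G))$ with $\dim_H\sing u=n-2$ and $\cH^{n-2}(\sing u)=0$.
\end{corollary}

The proof also realizes every compact null subset of $\{0\}\times\T^{n-2}\subset\T^n$ as a singular set; see Remark~\ref{rem:higher}.

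\subsection{Outline of the proof}

We keep the ansatz of~\cite{JLY}. The map is a graph $(q,\id)$, where $q:X\to\sph$ is an axially symmetric bubble with an exponentially small scale $\la(z)$, cut off at a polynomially small radius $\rho(z)$. Here, however, both $\la$ and $\rho$ are strictly positive until the last step, so that every estimate concerns a smooth map.

\smallskip
\noindent\emph{The target metric.}
If $q$ is smooth with tension $\tau$, and $\tau$ and $\tau\cdot Dq$ are small, then its graph is harmonic for an explicit small perturbation of $\Gprod$. This device is due to Jiang, Li and Yu. We need only its smooth case, which we reprove in Lemma~\ref{lem:metric}.

\smallskip
\noindent\emph{The barriers.}
The main task is to find an exactly harmonic bubble of scale comparable to $\la(z)$ in the tube $r=|x'|<\rho(z)$. We obtain it from a Dirichlet problem. When its polar angle $f$ is written as $\tan(f/2)=re^u$, the equation becomes
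\[
u_{rr}+(1+2\cos f)\frac{u_r}{r}+u_{zz}+\cos f\,|Du|^2=0 .
\]
For $\sigma^2=r^2+\la^2$, the radial part of this operator maps $\sigma^2\log(\sigma/\la)$ to a function bounded below by a positive constant. This observation gives a subsolution and a supersolution, and it replaces the Volterra operator, the weighted Cauchy estimates and the majorant series of~\cite[Section~3]{JLY}.

\smallskip
\noindent\emph{The strong limit.}
The barriers imply $|Dq|\le C\la/(r^2+\la^2)$, so the slices $\T^2\times\{z\}$ carry uniformly bounded energy. When we let $\la$ and $\rho$ decrease to zero on $E$, the maps converge smoothly on each slice with $z\notin E$. Since $E$ is null, they converge strongly in $W^{1,2}$. The limit is then automatically weakly harmonic and stationary. This replaces the capacity argument and the flux computation of~\cite[Sections~2.1 and~4.3]{JLY}.

\smallskip
Several of these ingredients have precedents. The closest in method is Simon's construction of stable minimal hypersurfaces with prescribed singular set~\cite{Simon}. From it we take the plan of solving a symmetry-reduced equation, with the help of barriers, in a tube whose radius is a power of a smooth function defining the set. For axially symmetric harmonic maps into $\sph$ see Zhang~\cite{Zhang} and Hardt, Lin and Poon~\cite{HLP}. Comparison with bubbles is a familiar tool for the symmetric equation, as in Chang, Ding and Ye~\cite{CDY} and Ding and Wang~\cite{DW}. The substitution $f=rg$, which removes the singular coefficient by adding two dimensions, is standard for equivariant wave maps~\cite{STZ}, and monotone iteration is classical~\cite{Sattinger}. What we add is the explicit pair of barriers in Lemma~\ref{lem:barriers} and its combination with the strong limit.

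Section~\ref{sec:reduction} reduces the theorem to finding a sequence of smooth sphere-valued maps. These are built in Section~\ref{sec:construction} and estimated in Section~\ref{sec:verification}. The limit is taken in Section~\ref{sec:main}.

\smallskip
\noindent\textbf{AI usage.} This paper was written by an AI model, Claude, and has not been refereed.

\section{Reduction to smooth sphere-valued maps}\label{sec:reduction}

This section shows that it suffices to approximate $q$ strongly by smooth maps with small tension. For a smooth $q:X\to\sph\subset\R^3$, let $\tau(q)=\Delta q+|Dq|^2q$ be its tension, which is orthogonal to $q$, and put
\[
[q]_m=\norm{\tau(q)}_{C^m}+\sum_{j=1}^3\norm{\tau(q)\cdot\partial_jq}_{C^m}.
\]

\begin{theorem}\label{thm:reduction}
Suppose that $q_k\in C^\infty(X,\sph)$ converge to $q$ strongly in $W^{1,2}$, and that $a_m=\sup_k[q_k]_m$ is finite for every $m\ge0$. If $a_0$ is smaller than an absolute constant, then $(q,\id)$ is weakly harmonic and stationary for a smooth metric $G$ on $\sph\times X$ satisfying
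\[
\tfrac12\Gprod\le G\le2\Gprod,\qquad \norm{G-\Gprod}_{C^m}\le C_ma_m\quad(m\ge0).
\]
\end{theorem}

Here and later we use the following standard facts about the Laplacian; see~\cite[Chapters~3, 4, 6 and~9]{GT}. For concentric Euclidean balls $B'\Subset B$ and $0<\alpha<1$,
\begin{align}
\norm v_{C^{1,\alpha}(B')}&\le C\bigl(\norm v_{L^\infty(B)}+\norm{\Delta v}_{L^\infty(B)}\bigr),\label{eq:C1}\\
\norm v_{C^{m+2,\alpha}(B')}&\le C_m\bigl(\norm v_{L^\infty(B)}+\norm{\Delta v}_{C^{m,\alpha}(B)}\bigr),\label{eq:schauder}
\end{align}
where $\Delta v$ may be understood in distributions. On $X$, a smooth function $F$ of mean zero equals $\Delta V$ for a smooth $V$ with $\norm V_{C^{m+1}}\le C_m\norm F_{C^m}$ for all $m$. On a compact connected flat manifold with nonempty smooth boundary, the weak maximum principle holds, and Poisson's equation with smooth source and smooth Dirichlet data has a unique solution, smooth up to the boundary.

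\subsection{The metric correction for a smooth map}

The next lemma is the smooth case of~\cite[Theorem~2.1]{JLY}, with the same metric.

\begin{lemma}\label{lem:metric}
If $q\in C^\infty(X,\sph)$ and $[q]_0$ is smaller than an absolute constant, then $(q,\id)$ is harmonic for a smooth metric $G$ with $\frac12\Gprod\le G\le2\Gprod$ and $\norm{G-\Gprod}_{C^m}\le C_m[q]_m$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(q)$. Since
\[
\int_X\tau\cdot\partial_jq=\int_X\Delta q\cdot\partial_jq=-\frac12\int_X\partial_j|Dq|^2=0,
\]
we can solve $\Delta V_j=-\tau\cdot\partial_jq$ with $\norm V_{C^{m+1}}\le C_m[q]_m$. At $(p,y)\in\sph\times X$, summing over repeated indices, set
\begin{equation}\label{eq:metric}
G=g_{\sph}+K_{ij}\dd y^i\dd y^j,\qquad
K_{ij}=\Bigl(1+\frac23\,\tau(y)\cdot p\Bigr)\delta_{ij}+\partial_iV_j(y)+\partial_jV_i(y).
\end{equation}
The bounds on $G$ follow at once. The first variation of $\mathcal E_G$ at $(q,\id)$, in a direction $(\xi,\zeta)$ with $\xi\cdot q=0$, is
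\[
\int_X\Bigl(Dq\cdot D\xi+\tfrac12D_p(\tr K)\,\xi\Bigr)
+\int_X\Bigl(K_{ij}\,\partial_i\zeta^j+\tfrac12\,\zeta^j\,\partial_{y^j}\tr K\Bigr),
\]
where $K$ and its partial derivatives are evaluated at $(q(x),x)$. We have $\frac12\tr K=\frac32+\tau(y)\cdot p+\Div V(y)$, so the first integral is $\int_X(\tau-\Delta q)\cdot\xi=0$. Because $\tau\cdot q=0$, along the graph $K_{ij}=\delta_{ij}+\partial_iV_j+\partial_jV_i$. After integration by parts, the coefficient of $\zeta^j$ in the second integral is therefore
\[
-\Delta V_j-\partial_j\Div V+\partial_j\tau\cdot q+\partial_j\Div V=\partial_j(\tau\cdot q)=0.\qedhere
\]
\end{proof}

\subsection{Strong limits and the proof of Theorem~\ref{thm:reduction}}

Let $M$ be $X$ or a Euclidean ball, and fix a product embedding of $N=\sph\times X$ in some $\R^d$. A map $U\in W^{1,2}(M,N)$ is weakly harmonic and stationary for $G$ when
\begin{gather}
\int_M G\bigl(\partial_iU,\ (\partial_{x_i}\Xi+\nabla^G_{\partial_iU}\Xi)(x,U)\bigr)\dd x=0,\label{eq:weak}\\
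\int_M\Bigl(|DU|_G^2\Div Y-2G(\partial_iU,\partial_jU)\,\partial_iY^j\Bigr)\dd x=0\label{eq:stationary}
\end{gather}
for all smooth fields $\Xi(x,P)\in T_PN$ and $Y(x)\in T_xM$ with compact support in $x$. Smooth harmonic maps satisfy both identities. We record the well-known fact that they survive strong limits.

\begin{lemma}\label{lem:limit}
Let $U_k:M\to(N,G_k)$ be smooth harmonic maps. If $G_k$ converges in $C^1$ to a smooth metric $G$ and $U_k\to U$ strongly in $W^{1,2}$, then $U$ is weakly harmonic and stationary for $G$.
\end{lemma}

\begin{proof}
We may assume that $U_k\to U$ almost everywhere. For the metric $G_k$, each integrand in \eqref{eq:weak}--\eqref{eq:stationary} is a polynomial of degree at most two in the gradient of the map. Its coefficients are continuous functions on $M\times N$, compactly supported in $x$, which converge uniformly to those for $G$. Evaluated at $(x,U_k(x))$, the coefficients thus converge boundedly almost everywhere, while the monomials in $DU_k$ converge in $L^1$. Hence both identities pass to the limit.
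\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Lemma~\ref{lem:metric} makes $U_k=(q_k,\id)$ harmonic for a metric $G_k$ with $\frac12\Gprod\le G_k\le2\Gprod$ and $\norm{G_k-\Gprod}_{C^m}\le C_ma_m$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty$ to a smooth metric $G$ obeying the same bounds. Now apply Lemma~\ref{lem:limit}.
\end{proof}

\section{Construction of the harmonic core}\label{sec:construction}

We now solve the harmonic map equation in a thin tube around the axis. Like every closed set, $E$ is the zero set of a smooth function $\eta:\T\to[0,\frac12]$, which we fix. Let $r$ be the distance from $x'$ to $0$ in $\T^2$. For $0<\delta<\delta_0$ and $0<\ep\le\frac12$, put
\begin{equation}\label{eq:scales}
h(z)=\delta\bigl(\eta(z)+\ep\bigr),\qquad \la=e^{-1/h},\qquad \rho=h^4,\qquad \sigma=\sqrt{r^2+\la^2},
\end{equation}
and let $\Omega=\{r<\rho(z)\}\subset X$. From now on $C$, $C_m$ and the small number $\delta_0\le\frac12$ may depend on $\eta$, but \emph{not on $\delta$ or $\ep$}. We have $0<h\le\delta$ and $|h^{(m)}|\le C_m$. Since $e^{-1/h}$ decays faster than every power of $h$,
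\begin{equation}\label{eq:flat}
\la\le\rho,\qquad \la\rho^{-m}\le C_m\delta\quad(m\ge0).
\end{equation}

For a function $f=f(r,z)$, consider the axially symmetric map
\[
q_f=\Bigl(\sin f\,\frac{x'}r,\ \cos f\Bigr).
\]
Off the axis, a direct computation gives
\begin{equation}\label{eq:equivariant}
|Dq_f|^2=|Df|^2+\frac{\sin^2f}{r^2},\qquad
\tau(q_f)=\cQ(f)\Bigl(\cos f\,\frac{x'}r,\,-\sin f\Bigr),
\end{equation}
where
\[
\cQ(f)=f_{rr}+\frac{f_r}r+f_{zz}-\frac{\sin2f}{2r^2}.
\]

\begin{proposition}\label{prop:core}
There is a solution $f:\Omega\to[0,\pi)$ of $\cQ(f)=0$, depending only on $(r,z)$ and smooth for $r>0$, such that
\begin{equation}\label{eq:trapped}
e^{-1}\,\frac r\la\le\tan\frac f2\le e\,\frac r\la .
\end{equation}
The map $q_f$ extends to a smooth harmonic map $\Omega\to\sph$, equal to $p_+=(0,0,1)$ on the axis.
\end{proposition}

We first exhibit the barriers, and then iterate between them.

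\subsection{The barriers}

If $f=2\arctan e^t$, then $Df=\sin f\,Dt$, and so
\[
\cQ(f)=\sin f\,\bigl[\Delta t+\cos f\,(|Dt|^2-r^{-2})\bigr].
\]
Take $t=\log r+u$. As $\log r$ is harmonic, the function $f=2\arctan(re^u)$ satisfies
\begin{equation}\label{eq:u}
\frac{\cQ(f)}{\sin f}=u_{rr}+(1+2\cos f)\frac{u_r}r+u_{zz}+\cos f\,|Du|^2 .
\end{equation}
On $\overline\Omega$ define
\[
\ell=\log\frac\sigma\la,\qquad \phi=h^{-5}\sigma^2\ell,\qquad
u_\pm=\frac1h\pm(1-\phi),\qquad f_\pm=2\arctan(re^{u_\pm}).
\]

\begin{lemma}\label{lem:barriers}
If $\delta_0$ is small, then $f_-\le f_+$, both functions satisfy \eqref{eq:trapped}, and
\[
\cQ(f_+)\le0\le\cQ(f_-)\qquad\text{for }0<r\le\rho(z).
\]
\end{lemma}

\begin{proof}
On $\overline\Omega$ we have $\la^2\le\sigma^2\le2h^8\le1$. Hence $0\le\ell\le1/h$ and $0\le\phi\le2h^2\le1$. Since $\tan(f_\pm/2)=e^{\pm(1-\phi)}r/\la$, the first two assertions follow.

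\emph{The radial terms.} Differentiation gives
\begin{equation}\label{eq:phi-r}
\phi_r=h^{-5}r(1+2\ell),\qquad \phi_{rr}=h^{-5}\Bigl(1+2\ell+\frac{2r^2}{\sigma^2}\Bigr).
\end{equation}
By \eqref{eq:trapped},
\[
1+\cos f_\pm=\frac2{1+\tan^2(f_\pm/2)}\ge\frac{2\la^2}{e^2\sigma^2}\ge\frac{\la^2}{4\sigma^2}.
\]
Using $\ell\ge0$ and $r^2+\la^2=\sigma^2$, we obtain the key inequality
\begin{equation}\label{eq:key}
\phi_{rr}+(1+2\cos f_\pm)\frac{\phi_r}r
=h^{-5}\Bigl[\frac{2r^2}{\sigma^2}+2(1+\cos f_\pm)(1+2\ell)\Bigr]\ge\frac12h^{-5}.
\end{equation}

\emph{The remaining terms.} Each $z$-derivative costs at most a factor $Ch^{-2}$. Indeed, for $j=1,2$, the formulas $\sigma^2=r^2+e^{-2/h}$ and $\ell=\frac12\log\sigma^2+1/h$ give in turn
\[
|\partial_z^j(1/h)|\le Ch^{-2j},\qquad
|\partial_z^j\sigma^2|\le Ch^{-2j}\sigma^2,\qquad
|\partial_z^j\ell|\le Ch^{-2j}.
\]
By the product rule, $|\partial_z^j\phi|\le Ch^{-5}\,h^8\,h^{-1}\,h^{-2j}=Ch^{2-2j}$. Also $|\phi_r|\le3h^{-2}$ by \eqref{eq:phi-r}. Therefore
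\begin{equation}\label{eq:errors}
|\partial_z^2u_\pm|+|Du_\pm|^2\le Ch^{-4}.
\end{equation}

Since $\partial_ru_\pm=\mp\phi_r$, inserting \eqref{eq:key} and \eqref{eq:errors} into \eqref{eq:u} yields
\[
\pm\frac{\cQ(f_\pm)}{\sin f_\pm}\le-\frac12h^{-5}+Ch^{-4}.
\]
The right side is negative for small $\delta_0$, because $h<\delta_0$. As $\sin f_\pm>0$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}

\begin{proof}
Regard functions of $(r,z)$ as functions on the compact flat manifold with smooth boundary
\[
W=\{(\xi,z)\in\R^4\times\T:|\xi|\le\rho(z)\},\qquad r=|\xi|.
\]
On such functions the Laplacian of $W$ is $\Delta_W=\partial_r^2+3r^{-1}\partial_r+\partial_z^2$, and
\[
\cQ(rg)=r\bigl(\Delta_Wg+\cN(g)\bigr),\qquad \cN(g)=\frac{2rg-\sin(2rg)}{2r^3}.
\]
The nonlinearity $\cN$ is an entire function of $(r^2,g)$. It is nondecreasing in $g$, since $\partial_g\cN=(1-\cos2rg)/r^2$. The functions $g_\pm=f_\pm/r$ are smooth on $W$, because $u_\pm$ is smooth in $(r^2,z)$ and $\arctan(s)/s$ is smooth in $s^2$. By Lemma~\ref{lem:barriers}, and by continuity at $r=0$,
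\[
g_-\le g_+,\qquad -\Delta_Wg_-\le\cN(g_-),\qquad -\Delta_Wg_+\ge\cN(g_+)\qquad\text{on }W.
\]

Start from $g_0=g_-$ and solve successively
\[
-\Delta_Wg_{k+1}=\cN(g_k)\ \text{ in }W,\qquad g_{k+1}=g_-\ \text{ on }\partial W.
\]
By uniqueness each $g_k$ is invariant under $O(4)$, so it depends only on $(r,z)$. The monotonicity of $\cN$ and the maximum principle give, by induction, $g_-\le g_k\le g_{k+1}\le g_+$. By \eqref{eq:C1}, the sequence converges locally uniformly in the interior of $W$. Its limit $g$ solves $-\Delta_Wg=\cN(g)$ there in distributions, and so is smooth by \eqref{eq:C1} and \eqref{eq:schauder}.

Set $f=rg$. Then $\cQ(f)=0$ and $f_-\le f\le f_+$, which gives \eqref{eq:trapped}. Restriction to $\xi=(x',0,0)$ shows that $g$ is smooth on $\Omega$. Hence
\[
q_f=\Bigl(\frac{\sin(rg)}r\,x',\ \cos(rg)\Bigr)
\]
is smooth on $\Omega$, since $\sin(rg)/r$ and $\cos(rg)$ are entire in $(r^2,g)$. It equals $p_+$ on the axis. Its tension vanishes for $r>0$ by \eqref{eq:equivariant}, and on the axis by continuity.
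\end{proof}

\section{Cutoff and verification of the estimates}\label{sec:verification}

In this section we extend the core to all of $X$ and bound the resulting map uniformly in $\ep$. Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. With $f$ from Proposition~\ref{prop:core} and $p_-=(0,0,-1)$, define
\[
\widetilde f=\pi-\chi(r/\rho)\,(\pi-f),\qquad
q_{\delta,\ep}=\begin{cases}q_{\widetilde f}&\text{on }\Omega,\\ p_-&\text{on }X\setminus\Omega.\end{cases}
\]
This map agrees with $q_f$ for $r\le\rho/4$, and
\begin{equation}\label{eq:poles}
q_{\delta,\ep}=p_+\ \text{ for }r=0,\qquad q_{\delta,\ep}=p_-\ \text{ for }r\ge\rho/2.
\end{equation}
In particular it is smooth on $X$.

\begin{proposition}\label{prop:estimates}
The map $q=q_{\delta,\ep}$ satisfies
\begin{equation}\label{eq:estimates}
|Dq|\le\frac{C\la}{r^2+\la^2}\quad\text{on }X,\qquad [q]_m\le C_m\delta\quad(m\ge0).
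\end{equation}
\end{proposition}

Both bounds come from \eqref{eq:trapped} by rescaling.

\subsection{Interior estimates}

\begin{lemma}\label{lem:interior}
For $0<r\le\rho/2$ and $m\ge1$,
\[
\sin f+r^m|D^mf|\le C_m\frac{\la r}{\sigma^2}.
\]
\end{lemma}

\begin{proof}
Fix such a point $x_0$, mark the values there by a subscript $0$, and let $B=B_{r_0/2}(x_0)$. On $B$ we have $|z-z_0|\le h_0^4$, whence $|h-h_0|\le Ch_0^4$ and $|1/h-1/h_0|\le C\delta^2$. For small $\delta_0$, the ratios $\rho/\rho_0$ and $\la/\la_0$ therefore lie in $[\frac45,\frac54]$. Since $r_0/2<r<3r_0/2\le\frac34\rho_0$ on $B$, this ball lies in $\Omega$ and misses the axis. By \eqref{eq:trapped},
\[
f\le2\tan\frac f2\le C\frac{r_0}{\la_0},\qquad \pi-f\le2\cot\frac f2\le C\frac{\la_0}{r_0}\qquad\text{on }B.
\]
Let $w=f$ if $r_0\le\la_0$, and $w=\pi-f$ otherwise. In either case $w\ge0$, $\sin w=\sin f$, and
\[
\Delta w=\frac{\sin2w}{2r^2},\qquad s:=\sup_Bw\le\min\Bigl\{\pi,\ C\frac{\la_0r_0}{\sigma_0^2}\Bigr\}.
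\]

The function $v(y)=w(x_0+r_0y)$ solves $\Delta v=a\sin2v$ on $B_{1/2}(0)$, where $a=r_0^2/(2r^2)$ has all its $y$-derivatives bounded by absolute constants. Suppose that $\norm v_{C^m}\le C_ms$ on a ball of fixed radius about $0$, as is the case for $m=0$. Since $s\le\pi$, the chain rule gives $\norm{\Delta v}_{C^m}\le C_ms$ on that ball. Applying \eqref{eq:C1} to the derivatives of $v$ of order $m$, we get $\norm v_{C^{m+1}}\le C_{m+1}s$ on the ball of half the radius. By induction, $r_0^m|D^mw(x_0)|=|D^mv(0)|\le C_ms$ for every $m$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:estimates}}

\begin{proof}
Where $r<\rho/4$, the tension vanishes, and the gradient bound follows from \eqref{eq:equivariant} and Lemma~\ref{lem:interior}. Where $r>\rho/2$, the map is constant.

It remains to consider the collar $\cA=\{\rho/4\le r\le\rho/2\}$, on which $r$, $\sigma$ and $\rho$ are comparable. There \eqref{eq:trapped} and Lemma~\ref{lem:interior} give
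\[
|D^m(\pi-f)|\le C_m\la\rho^{-1-m}\qquad(m\ge0).
\]
Since $\rho\le1$ and $|\rho^{(m)}|\le C_m$, the derivatives of order $m$ of $\chi(r/\rho)$ and of $x'/r$ are at most $C_m\rho^{-m}$ on $\cA$. The product and chain rules, together with \eqref{eq:flat}, now yield
\[
|D^m(q-p_-)|\le C_m\la\rho^{-1-m}\le C_m\delta\qquad\text{on }\cA\quad(m\ge0).
\]
For $m=1$, the first inequality is the required gradient bound. The second bounds every derivative of $\tau(q)=\Delta q+|Dq|^2q$ and of $\tau(q)\cdot\partial_jq$ by $C_m\delta$ on $\cA$. These fields vanish off $\cA$, so $[q]_m\le C_m\delta$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We finally let $\ep\downarrow0$ with $\delta$ fixed. This pinches the tube exactly over $E$.

\subsection{The singular limit on the three-torus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta\in(0,\delta_0)$.

\emph{Convergence off $S_E$.}
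Let $\la_*=e^{-1/(\delta\eta)}$, extended by zero on $E$. This function is continuous, vanishes only on $E$, and satisfies $\la_*\le\la$ for every $\ep$. By \eqref{eq:estimates},
\[
|Dq_{\delta,\ep}|\le C(r^2+\la_*^2)^{-1/2},
\]
so the gradients are bounded on compact subsets of $X\setminus S_E$, uniformly in $\ep$. The tensions are uniformly bounded in every $C^m$. Applying \eqref{eq:C1} and then \eqref{eq:schauder} to the equation $\Delta q=\tau(q)-|Dq|^2q$, we bound all derivatives of $q_{\delta,\ep}$ on such subsets. Hence, for some sequence $\ep_k\downarrow0$, the maps $q_k=q_{\delta,\ep_k}$ converge in $C^\infty_{\mathrm{loc}}(X\setminus S_E)$ to a smooth map $q_\delta:X\setminus S_E\to\sph$.

\emph{Strong convergence.}
For all $z$ and $k$, \eqref{eq:estimates} gives
\begin{equation}\label{eq:slice}
\int_{\T^2}|Dq_k(x',z)|^2\dd x'\le C\int_0^\infty\frac{\la^2\,r\dd r}{(r^2+\la^2)^2}=\frac C2 .
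\end{equation}
If $z\notin E$, the slice $\T^2\times\{z\}$ is a compact subset of $X\setminus S_E$. For such $z$ the bound \eqref{eq:slice} also holds for $q_\delta$, and the quantities
\[
I_k(z)=\int_{\T^2}|Dq_k-Dq_\delta|^2(x',z)\dd x'
\]
are uniformly bounded and tend to zero. Since $E$ is null, dominated convergence gives $\int_\T I_k\dd z\to0$. Likewise $q_k\to q_\delta$ in $L^2(X)$. Thus $q_\delta\in W^{1,2}(X,\sph)$, the convergence is strong in $W^{1,2}$, and $\int_X|Dq_\delta|^2\le C$.

\emph{The metric.}
By \eqref{eq:estimates}, Theorem~\ref{thm:reduction} applies with $a_m\le C_m\delta$, provided $\delta_0$ is small. It gives a single smooth positive metric $G_\delta$ for which $U_\delta=(q_\delta,\id)$ satisfies (i) and (iii). Since $G_\delta\le2\Gprod$, we have $\mathcal E_{G_\delta}(U_\delta)\le\int_X(|Dq_\delta|^2+3)\le C$, which is (iv).

\emph{The singular set.}
For $z\in E$ the radius $\rho(z)=(\delta\ep_k)^4$ tends to zero. Hence \eqref{eq:poles} gives
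\[
q_\delta(0,z)=p_+\quad(z\notin E),\qquad q_\delta(x',z)=p_-\quad(z\in E,\ x'\ne0).
\]
A null set has empty interior, so any neighborhood of a point of $S_E$ contains points of both kinds. The map $q_\delta$ is continuous at them. The neighborhood therefore contains a nonempty open set where the third component of $q_\delta$ exceeds $\frac12$, and another where it is below $-\frac12$. No change on a null set removes this oscillation, and (ii) follows.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
For $j\ge2$ let $E_j\subset[2^{-j-1},2^{-j}]$ be a self-similar Cantor set of dimension $1-1/j$. Then $E=\{0\}\cup\bigcup_jE_j\subset[0,\frac14]$ is compact and null, and $\dim_HE=1$. Take $G=G_\delta$ with $\delta$ small, identify the unit ball of $\R^3$ with its image in $X$, and set
\[
u(x,y)=U_\delta(x/R),\qquad (x,y)\in B_R^n\subset\R^3\times\R^{n-3}.
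\]
If $U_k$ are the maps in the proof of Theorem~\ref{thm:reduction}, then the maps $(x,y)\mapsto U_k(x/R)$ are smooth and harmonic for $G_k$, and they converge strongly to $u$. By Lemma~\ref{lem:limit}, $u$ is weakly harmonic and stationary.

Its singular set is $(RS_E\times\R^{n-3})\cap B_R^n$. This set lies in an $(n-2)$-plane and is $\cH^{n-2}$-null by Fubini's theorem. It contains $RS_E\times B^{n-3}_{R/2}$, so its dimension is $n-2$ by the inequality $\dim_H(A\times B)\ge\dim_HA+\dim_HB$ for Borel sets~\cite[Theorem~8.10]{Mattila}.
\end{proof}

\begin{remark}\label{rem:higher}
The set $E$ entered the construction only through the function $\eta$, and we never used that $z$ is a single variable. Theorem~\ref{thm:main} therefore holds for $X=\T^2\times\T^{n-2}$, $n\ge3$, and every nonempty compact null set $E\subset\T^{n-2}$, with target $\sph\times\T^n$. In the proof one reads $\partial_z^2$ in the equations as $\Delta_z$, and replaces $\frac23$ by $\frac2n$ in \eqref{eq:metric}. By \eqref{eq:bethuel}, the assumption that $E$ is null cannot be dropped.
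\end{remark}

\end{document}
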